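\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the entropy bound on the regularity\\
of the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezerra and Duarte showed that, near a non-uniformly hyperbolic finitely
supported measure on $\SL_2(\R)$, the H\"older exponent of the Lyapunov
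exponent is at most the ratio of entropy to Lyapunov exponent. We give a short
proof, based on an elementary inequality for rotations by an imaginary angle.
It also gives a sharper bound in terms of a single periodic orbit.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu=\sum_{a=1}^{\kappa}p_a\,\delta_{A_a}$, with all $p_a>0$, be a
probability measure on $\SL_2(\R)$. By the theorem of Furstenberg and
Kesten~\cite{FK}, a product of independent matrices $g_1,g_2,\ldots$ with law
$\mu$ has an almost sure growth rate
\[
  L(\mu)=\lim_{N\to\infty}\frac1N\log\norm{g_N\cdots g_1}
        =\lim_{N\to\infty}\frac1N\,\mathbb{E}\log\norm{g_N\cdots g_1},
\]
its \emph{Lyapunov exponent}. This number depends continuously on the matrices
$A_a$, as Bocker and Viana~\cite{BV} proved. By a theorem of Le Page~\cite{LP},
the dependence is locally H\"older when $L(\mu)>0$ and $\mu$ is
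\emph{irreducible}, which means that no line of $\R^2$ is fixed by every $A_a$.
By a theorem of Ruelle~\cite{Ru}, it is analytic when $\mu$ is \emph{uniformly
hyperbolic}, which means that for some $M,\gamma>0$ all products of $N$ of the
matrices $A_a$ have norm at least $M^{-1}e^{\gamma N}$, for every $N$.

Without uniform hyperbolicity the H\"older exponent can be small. This was first
seen in Halperin's example, made rigorous by Simon and Taylor~\cite{ST}. Bezerra
and Duarte~\cite{BD} found a general bound, in terms of the Shannon entropy
$H(\mu)=-\sum_a p_a\log p_a$. Their starting point is a configuration studied by
Avila, Bochi and Yoccoz~\cite{ABY}. Write $\hat u(A)$ and $\hat s(A)$ for the
expanding and contracting eigenlines of a hyperbolic matrix $A$. A
\emph{heteroclinic tangency} of $\mu$ is a relation $C\,\hat u(B)=\hat s(A)$
among three elements of the semigroup generated by $A_1,\ldots,A_\kappa$, with
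$A$ and $B$ hyperbolic. The tangency is \emph{homoclinic} when $A=B$.

\subsection{Results}

We give a new proof of~\cite[Theorem A]{BD}. The irreducibility assumed there is
not needed. As in~\cite{BD}, a family of measures $\mu_E$ is \emph{analytic} if
$E\mapsto\int\varphi\,d\mu_E$ is analytic whenever $\varphi$ is.

\begin{ltheorem}\label{thm:A}
Let $\mu$ be a finitely supported probability measure on $\SL_2(\R)$ with
$L(\mu)>0$. Suppose that $\mu$ has a heteroclinic tangency or, more generally,
that it is not uniformly hyperbolic. Then $\mu=\mu_0$ for an analytic family
$(\mu_E)_{E\in\R}$ of finitely supported probability measures with the following
property: if $\alpha>H(\mu)/L(\mu)$, there is no neighborhood of $0$ on which
$E\mapsto L(\mu_E)$ is $\alpha$-H\"older.
\end{ltheorem}

This will follow from a statement about one word. For $w=(w_1,\ldots,w_N)$ in
$\{1,\ldots,\kappa\}^N$, put
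\[
  |w|=N,\qquad p(w)=p_{w_1}\cdots p_{w_N},\qquad A_w=A_{w_N}\cdots A_{w_1}.
\]
Let $\lambda(A)$ be the spectral radius of $A$, and define
\[
  R_z=\begin{pmatrix}\cos z&-\sin z\\ \sin z&\cos z\end{pmatrix},\qquad
  \mu R_z=\sum_{a}p_a\,\delta_{A_aR_z},\qquad \cL(z)=L(\mu R_z).
\]
We call $\cL$ \emph{$\alpha$-H\"older at} $t\in\R$ if
$|\cL(E)-\cL(t)|=O(|E-t|^\alpha)$ as $E\to t$ in $\R$.

\begin{ltheorem}\label{thm:B}
Suppose that $\mu$ is not uniformly hyperbolic, that $0<\alpha<1$, and that
$p(w)\,\lambda(A_w)^\alpha>1$ for some word $w$. Then there are real numbers $t$,
arbitrarily close to $0$, at which $\cL$ is not $\alpha$-H\"older.
\end{ltheorem}

\begin{remark}
When $H(\mu)<L(\mu)$, the family in Theorem~\ref{thm:A} is $\mu R_E$. When
$H(\mu)\geq L(\mu)$, the theorem concerns only exponents $\alpha>1$ and just says
that $L(\mu_E)$ is not constant near $0$. In that case we use a family which gives
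a small weight to the identity matrix.
\end{remark}

\begin{remark}
Theorem~\ref{thm:B} can give more than Theorem~\ref{thm:A}. Let $\mu$ give weight
$1/2$ to $\mathrm{diag}(3,1/3)$ and to the irrational rotation $R_1$. It is not
uniformly hyperbolic, and $0<L(\mu)\leq\frac12\log3$, where positivity is
Furstenberg's theorem~\cite{Fu}. Hence $H(\mu)/L(\mu)>1$. Yet a one-letter word
shows that $\cL$ is not $\alpha$-H\"older near $0$ for any $\alpha>\log2/\log3$.
So $H(\mu)\geq L(\mu)$ does not make $L$ Lipschitz around $\mu$, which
answers~\cite[Question 3]{BD}.
\end{remark}

\subsection{Relations with earlier work}

The proof in~\cite{BD} embeds the cocycle in a Schr\"odinger family, passes to the
integrated density of states by the Thouless formula, and counts almost
eigenvectors attached to long typical words. Controlling these words requires
uniform large deviations, the avalanche principle and the regularity of stationary
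measures. Bezerra, Cai, Duarte, Freijo and Klein~\cite{BCDFK} avoid the embedding
by developing a Thouless formula for the fibered rotation number. They obtain the
bound along affine families through cocycles that have positive exponent and are
not uniformly hyperbolic.

None of these tools is used below. Apart from linear algebra and independence, the
argument needs the maximum principle and the mean value property.

Several of its ideas have a history. Making the angle of rotation complex is due
to Herman~\cite{He}; see also Avila and Bochi~\cite{AB}. The growth of the exponent
in the imaginary direction is a familiar measure of regularity in spectral theory,
for instance in~\cite{AJ}. A single defect in a periodic background is Halperin's
mechanism~\cite{ST}, and the power laws it produces were studied by Nieuwenhuizen
and Luck~\cite{NL}. The role of tangencies comes from~\cite{BD}. Duarte, Gorodetski
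and Kleptsyn~\cite[Section 4.2]{DGK} change a real parameter one factor at a time
to compute increments of the rotation number; we do so with an imaginary parameter
and the norm. Proposition~\ref{prop:tangency} is a real counterpart of the results
of Deroin and Dujardin~\cite{DD} on collisions of fixed points in the bifurcation
locus. Lemma~\ref{lem:word} also follows from the theorem of Berger and
Wang~\cite{BW} on the joint spectral radius. We prove what we need directly.

\subsection{Sketch of the proof and organization}

If $\cL$ is $\alpha$-H\"older at $t$, subharmonicity gives
$\cL(t+i\delta)-\cL(t)\leq M\delta^\alpha$. To bound the same difference from
below, we replace $t$ by $t+i\delta$ in a long product, one factor at a time. No
replacement decreases the norm. A replacement multiplies the norm by a definite
factor if the products on its two sides cancel to relative order $\delta$.

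A homoclinic tangency $C\,\hat u(W)=\hat s(W)$ produces such a cancellation in the
middle of $W^nCW^n$, with $\delta=\lambda(W)^{-2n}$. If $W$ comes from the word
$w$, this block has frequency of order $p(w)^{2n}$. The two bounds together force
$p(w)\lambda(W)^\alpha\leq1$. It remains to see that every hyperbolic word has a
homoclinic tangency at some small $t$, and that some word violates the last
inequality when $\alpha>H(\mu)/L(\mu)$.

\paragraph{Organization:}
Section~\ref{sec:def} fixes notation. Section~\ref{sec:rot} contains the inequality
for imaginary rotations and the upper bound. The lower bound is proved in
Section~\ref{sec:osc}. Section~\ref{sec:tan} produces the tangency and the word,
and Section~\ref{sec:proof} deduces the theorems.

\section{Basic definitions and notation}\label{sec:def}

Vectors in $\C^2$ carry the Euclidean norm, and $u\wedge v=\det(u,v)$. Matrices
carry the \emph{Hilbert--Schmidt} norm, $\norm{X}^2=\sum_{j,k}|X_{jk}|^2$, which is
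submultiplicative. For a word $w$ of length $N$ and $z\in\C$, set
$A_w(z)=A_{w_N}R_z\cdots A_{w_1}R_z$. Then
\[
  \cL(z)=\lim_{N\to\infty}\frac1N\sum_{|w|=N}p(w)\log\norm{A_w(z)},
\]
where the limit exists for all complex $z$ by subadditivity. We write $w^n$ for $w$
repeated $n$ times.

Suppose that $A_w$ is hyperbolic. For $z$ in a small disc around $0$, the matrix
$A_w(z)$ has simple eigenvalues $\tau(z)$ and $\tau(z)^{-1}$, with $|\tau(z)|>1$,
and corresponding eigenvectors $u(z)$ and $s(z)$, all holomorphic in $z$. The
projection $\Pi(z)$ onto $u(z)$ along $s(z)$ is holomorphic too, and
\begin{equation}\label{eq:powers}
  \tau(z)^{-n}A_w(z)^n=\Pi(z)+\tau(z)^{-2n}\,(I-\Pi(z)).
\end{equation}

\section{Complex rotations}\label{sec:rot}

Consider the Hermitian form
\[
  q(v)=v^*Kv=2\Imp(\bar v_1v_2),\qquad
  K=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
It vanishes on $\R^2$. It is invariant under $\SL_2(\R)$, because
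$q(v)=-i\,\bar v\wedge v$. Item (c) below is the main inequality of the paper.

\begin{lemma}\label{lem:q}
Let $\delta>0$ and $u,v\in\C^2\setminus\{0\}$.
\begin{enumerate}
\item[(a)] We have $q(R_{i\delta}v)>q(v)$ and
$q(R_{i\delta}v)\geq e^{2\delta}q(v)$. The same holds with $-q$ and $R_{-i\delta}$
in place of $q$ and $R_{i\delta}$.
\item[(b)] We have $|u\wedge v|^2\geq-q(u)\,q(v)$.
\item[(c)] If $X$ is a real $2\times2$ matrix and $Y$ is a complex one whose
columns satisfy $q\geq0$, then
\[
  \norm{XR_{i\delta}Y}^2\geq\norm{XY}^2+\delta^2\norm{X}^2\norm{Y}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $R_{i\delta}=e^{\delta K}$. In an orthonormal eigenbasis of $K$,
\[
  q(v)=|v_+|^2-|v_-|^2,\qquad
  q(R_{\pm i\delta}v)=e^{\pm2\delta}|v_+|^2-e^{\mp2\delta}|v_-|^2.
\]

(b) Let $P$ have columns $u,v$. Computing $\det(P^*KP)$ in two ways gives
$-|u\wedge v|^2=q(u)q(v)-|u^*Kv|^2$.

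(c) It suffices to prove
$|xR_{i\delta}y|^2\geq|xy|^2+\delta^2\norm{x}^2\norm{y}^2$ for each row $x$ of $X$
and each column $y$ of $Y$, and to add. Real rotations commute with $R_{i\delta}$
and preserve both $q$ and the norm, so we may assume $x=(1,0)$. Then
\begin{align*}
  |xR_{i\delta}y|^2&=|y_1\cosh\delta-iy_2\sinh\delta|^2\\
  &=|y_1|^2+\norm{y}^2\sinh^2\delta+q(y)\sinh\delta\cosh\delta
  \;\geq\;|y_1|^2+\delta^2\norm{y}^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:upper}
If $0<\alpha<1$ and $\cL$ is $\alpha$-H\"older at $t\in\R$, then there is $M$ such
that $\cL(t+i\delta)-\cL(t)\leq M\delta^\alpha$ for $0<\delta\leq1$.
\end{lemma}

\begin{proof}
The matrix $e^{iz}R_z$ is bounded on $\{\Imp z\geq0\}$. So for $|w|=N$ the
continuous subharmonic function $\frac1N\log\norm{e^{iNz}A_w(z)}$ is bounded above
there. On $\R$ it lies between $0$ and $\max_a\log\norm{A_a}$. By the maximum
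principle it is at most its Poisson integral. Averaging over $w$ and letting
$N\to\infty$, we get by dominated convergence
\[
  \cL(t+i\delta)-\delta\leq\frac1\pi\int_\R\frac{\cL(t+\delta x)}{1+x^2}\,dx.
\]
As $\cL$ is bounded on $\R$, the hypothesis gives $M'$ with
$\cL(t+h)\leq\cL(t)+M'|h|^\alpha$ for all real $h$. The lemma follows, since
$|x|^\alpha/(1+x^2)$ is integrable.
\end{proof}

\section{Oscillation of the exponent at a tangency}\label{sec:osc}

\begin{proposition}\label{prop:lower}
Let $t\in\R$, and let $w,c$ be words of the same length $k$. Suppose that
$W=A_w(t)$ is hyperbolic and that $C=A_c(t)$ satisfies $C\,\hat u(W)=\hat s(W)$.
Then there is $\rho>0$ such that, for all large $n$,
\[
  \cL(t+i\delta_n)-\cL(t)\geq\rho\,p(w)^{2n},
  \qquad\text{where }\delta_n=\lambda(W)^{-2n}.
\]
\end{proposition}

\begin{proof}
Replacing $\mu$ by $\mu R_t$, we assume $t=0$. Write $\delta=\delta_n$. All
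constants below depend only on $\mu$, $w$ and $c$.

\smallskip\noindent
\emph{Step 1: one factor at a time.}
Let $\omega$ be a random word of length $N$, with independent letters of law
$(p_a)$. For $0\leq j\leq N$ put
\[
  X_j=A_{\omega_N}\cdots A_{\omega_{j+1}},\qquad
  Y_j=A_{\omega_j}R_{i\delta}\cdots A_{\omega_1}R_{i\delta},\qquad
  r_j=\frac{\delta\norm{X_j}\norm{Y_j}}{\norm{X_jY_j}},
\]
with $X_N=Y_0=I$. The matrix $X_j$ is real, and the columns of $Y_j$ satisfy
$q\geq0$ by Lemma~\ref{lem:q}(a). Since $X_{j+1}Y_{j+1}=X_jR_{i\delta}Y_j$,
Lemma~\ref{lem:q}(c) gives
$\norm{X_{j+1}Y_{j+1}}^2\geq(1+r_j^2)\norm{X_jY_j}^2$. Therefore
\begin{equation}\label{eq:telescope}
  \log\norm{A_\omega(i\delta)}-\log\norm{A_\omega(0)}
  \geq\frac12\sum_{j=0}^{N-1}\log(1+r_j^2).
\end{equation}

\smallskip\noindent
\emph{Step 2: a block that cancels.}
Let $\Pi=\Pi(0)$ and $b,b'\in\{w,c\}$. Since $n\delta\to0$, we have
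$|\tau(i\delta)|^{-2n}=\delta\,(1+O(\delta))^{2n}=O(\delta)$. So
by~\eqref{eq:powers},
\begin{align*}
  V_b&:=\tau(0)^{-n}A_b\,W^nC=A_b\,\Pi\,C+O(\delta),\\
  U_{b'}&:=\tau(i\delta)^{-n}A_w(i\delta)^nA_{b'}(i\delta)=\Pi\,A_{b'}+O(\delta).
\end{align*}
The tangency says that $\Pi C\Pi=0$, and hence
\begin{equation}\label{eq:cancel}
  \norm{V_b\,U_{b'}}\leq M\delta.
\end{equation}
The ranges of $W\Pi C$ and $C\Pi C$ are the distinct lines $\hat u(W)$ and
$\hat s(W)$. The kernels of $\Pi W$ and $\Pi C$ are $\hat s(W)$ and $\hat u(W)$.
Thus $X\mapsto\max_b\norm{XA_b\Pi C}$ and $Y\mapsto\max_{b'}\norm{\Pi A_{b'}Y}$ are
norms on the complex $2\times2$ matrices. By the equivalence of norms there is
$\eta>0$ such that, for all large $n$ and all $X,Y$,
\begin{equation}\label{eq:flank}
  \max_b\norm{XV_b}\geq\eta\norm{X},\qquad
  \max_{b'}\norm{U_{b'}Y}\geq\eta\norm{Y}.
\end{equation}

\smallskip\noindent
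\emph{Step 3: its frequency.}
Fix $j$ such that $j_-=j-(n+1)k\geq0$ and $j_+=j+(n+2)k\leq N$. Condition on the
letters of $\omega$ outside the positions $j_-+1,\ldots,j_+$. They determine
$X=X_{j_+}$ and $Y=Y_{j_-}$. Choose $b$ and $b'$ attaining the maxima
in~\eqref{eq:flank}. With conditional probability at least
$p(w)^{2n}\min\{p(w),p(c)\}^3$, the remaining letters spell
\[
  (\omega_{j_-+1},\ldots,\omega_{j_+})=b'\,w^n\,c\,w^n\,b.
\]
In that event $X_j$ and $Y_j$ are scalar multiples of $XV_b$ and $U_{b'}Y$, so
by~\eqref{eq:cancel} and~\eqref{eq:flank}
\[
  r_j=\frac{\delta\norm{XV_b}\norm{U_{b'}Y}}{\norm{XV_b\,U_{b'}Y}}
  \geq\frac{\eta^2}{M}.
\]
Hence the expectation of $\frac12\log(1+r_j^2)$ is at least $\rho\,p(w)^{2n}$, for
a constant $\rho>0$. This covers all but at most $(2n+3)k$ terms
of~\eqref{eq:telescope}, and the others are nonnegative. Take expectations
in~\eqref{eq:telescope}, divide by $N$, and let $N\to\infty$ with $n$ fixed.
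\end{proof}

\section{Tangencies and hyperbolic words}\label{sec:tan}

\subsection{Creating a homoclinic tangency}

\begin{proposition}\label{prop:tangency}
Suppose that $\mu$ is not uniformly hyperbolic and that $A_w$ is hyperbolic. For
every small $\varepsilon>0$ there are $t\in[-\varepsilon,\varepsilon]$ and a word
$c$, whose length is a positive multiple of $|w|$, such that
$A_c(t)\,\hat u(A_w(t))=\hat s(A_w(t))$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be so small that $\tau,u,s$ are defined near the disc
$D=\{|z|\leq\varepsilon\}$. We look for a real zero of one of the holomorphic
functions
\[
  f_c(z)=A_c(z)u(z)\wedge s(z).
\]
Let $\Imp z>0$. Each factor $A_aR_z=(A_aR_{\Rep z})R_{i\Imp z}$ strictly increases
$q$, by Lemma~\ref{lem:q}(a). So at $z$ we have $|\tau|^2q(u)>q(u)$ and
$|\tau|^{-2}q(s)>q(s)$, that is, $q(u)>0>q(s)$. Items (b) and (a) of the lemma now
give
\begin{equation}\label{eq:f}
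  |f_c(z)|^2\geq e^{2|c|\,|\Imp z|}\,g(z),\qquad
  g(z):=-q(u(z))\,q(s(z))>0.
\end{equation}
The same argument with $-q$ proves~\eqref{eq:f} for $\Imp z<0$. On the circle
$\partial D$ the function $g$ is real analytic and not identically zero, so $\log g$
is integrable there.

If $f_c$ has no zero in $[-\varepsilon,\varepsilon]$, then by~\eqref{eq:f} it has
none in $D$. The mean value property then gives
\[
  \log|f_c(0)|=\frac1{2\pi}\int_0^{2\pi}\log|f_c(\varepsilon e^{i\theta})|\,d\theta
  \geq\frac{2\varepsilon}{\pi}\,|c|-M,
\]
with $M$ independent of $c$. As $|f_c(0)|\leq\norm{A_c}\norm{u(0)}\norm{s(0)}$, the
norm of $A_c$ is at least a fixed multiple of $e^{2\varepsilon|c|/\pi}$.

Suppose this happened for all $c$ whose length is a positive multiple of $|w|$. Any
word can be extended to such a $c$ by at most $|w|$ letters, so $\mu$ would be
uniformly hyperbolic, contrary to the hypothesis.
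\end{proof}

\subsection{Choosing the word}

Entropy enters only through the next lemma.

\begin{lemma}\label{lem:word}
If $\alpha L(\mu)>H(\mu)$, then $p(w)\,\lambda(A_w)^\alpha>1$ for some word $w$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ is irreducible. We have
\[
  \frac1N\sum_{|v|=N}p(v)\log\bigl(p(v)\norm{A_v}^\alpha\bigr)
  \longrightarrow\alpha L(\mu)-H(\mu)>0,
\]
so $p(v)\norm{A_v}^\alpha\to\infty$ along a sequence of words $v$. In particular
$\norm{A_v}\to\infty$, and along a subsequence $A_v/\norm{A_v}$ converges to a real
matrix $xy^T$ of rank one. By irreducibility the vectors
$x,A_1x,\ldots,A_\kappa x$ span $\R^2$. So $y^TBx\neq0$ for some
$B\in\{I,A_1,\ldots,A_\kappa\}$, and
\[
  \frac{2\lambda(BA_v)}{\norm{A_v}}\geq\frac{|\tr(BA_v)|}{\norm{A_v}}
  \longrightarrow|y^TBx|>0.
\]
Let $w$ be $v$, followed by the letter of $B$ if $B\neq I$. Then
$p(w)\lambda(A_w)^\alpha\to\infty$.

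If $\mu$ is reducible, the $A_a$ are triangular in a common basis, with diagonal
entries $d_a,d_a^{-1}$. The standard formula for triangular products gives
$L(\mu)=\bigl|\sum_ap_a\log|d_a|\bigr|\leq\sum_ap_a\log\lambda(A_a)$. Thus
$\sum_ap_a\log(p_a\lambda(A_a)^\alpha)>0$, and a one-letter word works.
\end{proof}

\section{Proof of the results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:B}}

For small $\varepsilon>0$ we have $p(w)\lambda(A_w(t))^\alpha>1$ on all of
$[-\varepsilon,\varepsilon]$. In particular $A_w(t)$ is hyperbolic there. Take $t$
and $c$ from Proposition~\ref{prop:tangency}. Replacing $w$ by a power preserves
this inequality and the eigenlines, so we may assume $|w|=|c|$.
Proposition~\ref{prop:lower} gives
\[
  \frac{\cL(t+i\delta_n)-\cL(t)}{\delta_n^\alpha}
  \geq\rho\,\bigl(p(w)\,\lambda(A_w(t))^\alpha\bigr)^{2n}\longrightarrow\infty.
\]
By Lemma~\ref{lem:upper}, $\cL$ is not $\alpha$-H\"older at $t$. \qed

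\subsection{Proof of Theorem~\ref{thm:A}}

We first check that a tangency $C\,\hat u(B)=\hat s(A)$ excludes uniform
hyperbolicity. Expand $A^m$ and $B^n$ as in~\eqref{eq:powers}. The leading term of
$A^mCB^n$ vanishes, which leaves
\[
  \norm{A^mCB^n}=O\bigl(\lambda(A)^m\lambda(B)^{-n}+\lambda(A)^{-m}\lambda(B)^n\bigr).
\]
This stays bounded as $n\to\infty$ with
$m=\lfloor n\log\lambda(B)/\log\lambda(A)\rfloor$. So under either hypothesis $\mu$
is not uniformly hyperbolic.

Suppose $H(\mu)<L(\mu)$, and take $\mu_E=\mu R_E$. Given $\alpha>H(\mu)/L(\mu)$,
choose $\alpha'$ with $H(\mu)/L(\mu)<\alpha'<\min\{\alpha,1\}$. By
Lemma~\ref{lem:word} and Theorem~\ref{thm:B}, every neighborhood of $0$ contains a
point at which $E\mapsto L(\mu_E)$ is not $\alpha'$-H\"older, and therefore not
$\alpha$-H\"older.

Suppose $H(\mu)\geq L(\mu)$, and take $\mu_E=(\cos^2E)\,\mu+(\sin^2E)\,\delta_I$.
Deleting the inserted identity factors and applying the law of large numbers gives
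$L(\mu_E)=L(\mu)\cos^2E$, which is constant on no interval. Every
$\alpha>H(\mu)/L(\mu)$ exceeds $1$, and a function that is $\alpha$-H\"older on an
interval with $\alpha>1$ is constant there. \qed

\begin{thebibliography}{99}
\small

\bibitem{AB} A.~Avila and J.~Bochi. A formula with some applications to the theory
of Lyapunov exponents. \emph{Israel J. Math.} 131 (2002), 125--137.

\bibitem{ABY} A.~Avila, J.~Bochi and J.-C.~Yoccoz. Uniformly hyperbolic
finite-valued $\mathrm{SL}(2,\R)$-cocycles. \emph{Comment. Math. Helv.} 85 (2010),
813--884.

\bibitem{AJ} A.~Avila and S.~Jitomirskaya. Almost localization and almost
reducibility. \emph{J. Eur. Math. Soc.} 12 (2010), 93--131.

\bibitem{BW} M.~A.~Berger and Y.~Wang. Bounded semigroups of matrices.
\emph{Linear Algebra Appl.} 166 (1992), 21--27.

\bibitem{BCDFK} J.~Bezerra, A.~Cai, P.~Duarte, C.~Freijo and S.~Klein. A dynamical
Thouless formula. arXiv:2208.06022.

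\bibitem{BD} J.~Bezerra and P.~Duarte. Upper bound on the regularity of the
Lyapunov exponent for random products of matrices. arXiv:2208.03575.

\bibitem{BV} C.~Bocker-Neto and M.~Viana. Continuity of Lyapunov exponents for
random two-dimensional matrices. \emph{Ergodic Theory Dynam. Systems} 37 (2017),
1413--1442.

\bibitem{DD} B.~Deroin and R.~Dujardin. Random walks, Kleinian groups, and
bifurcation currents. \emph{Invent. Math.} 190 (2012), 57--118.

\bibitem{DGK} P.~Duarte, A.~Gorodetski and V.~Kleptsyn. The fibered rotation
number. arXiv:2512.00195.

\bibitem{Fu} H.~Furstenberg. Noncommuting random products. \emph{Trans. Amer.
Math. Soc.} 108 (1963), 377--428.

\bibitem{FK} H.~Furstenberg and H.~Kesten. Products of random matrices.
\emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{He} M.~Herman. Une m\'ethode pour minorer les exposants de Lyapounov et
quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de
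Moser sur le tore de dimension~2. \emph{Comment. Math. Helv.} 58 (1983), 453--502.

\bibitem{LP} \'E.~Le Page. R\'egularit\'e du plus grand exposant caract\'eristique
des produits de matrices al\'eatoires ind\'ependantes et applications. \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 109--142.

\bibitem{NL} Th.~M.~Nieuwenhuizen and J.~M.~Luck. Singular behavior of the density
of states and the Lyapunov coefficient in binary random harmonic chains.
\emph{J. Stat. Phys.} 41 (1985), 745--771.

\bibitem{Ru} D.~Ruelle. Analyticity properties of the characteristic exponents of
random matrix products. \emph{Adv. Math.} 32 (1979), 68--80.

\bibitem{ST} B.~Simon and M.~Taylor. Harmonic analysis on $\mathrm{SL}(2,\R)$ and
smoothness of the density of states in the one-dimensional Anderson model.
\emph{Comm. Math. Phys.} 101 (1985), 1--19.

\end{thebibliography}

\end{document}
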